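\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\eitheta}{e^{i\theta}}
\newcommand{\mutil}{\tilde{\mu}}
\newcommand{\rhotil}{\tilde{\rho}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bard}{\overline{\bbD}}
\newcommand{\barg}{\overline{G}}
\newcommand{\barc}{\overline{\bbC}}
\newcommand{\dtpi}{\frac{d\theta}{2\pi}}
\newcommand{\nri}{n\rightarrow\infty}

\begin{document}

\title[Extremal Polynomials on Analytic Regions]{An Elementary Proof of the Norm Asymptotics for Extremal Polynomials on Analytic Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
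Let $G$ be the interior of an analytic Jordan curve, and let $\mu$ be a measure on $\barg$ that is close to a product measure near the boundary, with finitely many point masses added outside $\barg$.  A theorem of Simanek gives the leading order behavior of the least $L^q(\mu)$ norm of a monic polynomial of degree $n$, for every $q>0$.  We give a short and self-contained proof.  The exterior masses are handled by subtracting a Lagrange interpolant, so nothing needs to be known about the zeros of the extremal polynomials.  The proof does not use Hardy spaces or potential theory, and it does not assume any form of Szeg\H{o}'s Theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Background}\label{background}

Fix $q\in(0,\infty)$.  All measures in this paper are finite positive Borel measures.  If $\mu$ has compact support in $\bbC$, we write $\|Q\|_{\mu}^q=\int|Q|^q\,d\mu$, and we let $P_n=P_n(z;\mu,q)$ be a polynomial that minimizes this quantity among the monic polynomials of degree $n$.  When there are several minimizers, any one of them will do.

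Let $G$ be the interior of an analytic Jordan curve of logarithmic capacity $1$.  The condition on the capacity means that there is a conformal map $\psi$ of $\barc\setminus\bard$ onto $\barc\setminus\barg$ with $\psi(w)=w+O(1)$ at infinity.  Because the curve is analytic, $\psi$ continues univalently to $\{|w|>\rhotil\}$ for some $\rhotil\in(0,1)$.  We call its inverse $\phi$, fix $\rho\in(\rhotil,1)$, and put $A_{\rho}=\{w:\rho\leq|w|\leq1\}$.  The image under $\psi$ of a measure $\kappa$ on $A_\rho$ is denoted by $\psi_*\kappa$, and the moments of $\kappa$ by
\[
c_t(\kappa)=\int|w|^t\,d\kappa(w),\qquad t>0.
\]
For a measure $\gamma$ on $\partial\bbD$ with Lebesgue decomposition $d\gamma=\gamma'(\theta)\dtpi+d\gamma_s$, we set
\[
M(\gamma)=\exp\left(\int_0^{2\pi}\log\gamma'(\theta)\,\dtpi\right),
\]
with $M(\gamma)=0$ if the integral is $-\infty$.

Szeg\H{o}'s Theorem says that $\|P_n\|^q_{\gamma}\rightarrow M(\gamma)$ for measures on the circle (see \cite{OPUC1}).  Geronimus \cite{Geronimus} carried it over to smooth curves, and Kaliaguine \cite{Kalicurve} added finitely many exterior masses.  For $q=2$ and the disk, Nazarov, Volberg, and Yuditskii \cite{Koosis} allowed an arbitrary measure in $\bbD$ and a Blaschke sequence of exterior masses.  When $\mu$ lives on the open region, as in the work of Carleman \cite{Carleman} and Suetin \cite{Suetin}, the norms tend to zero and the question is how fast.  The following result of Simanek \cite[Theorem 1.2]{Simanek} covers both the curve and the region.

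\begin{theorem}\label{main}
Define a measure on $A_\rho$ by $d\mutil(r\eitheta)=h(r\eitheta)\,d\nu(\theta)\,d\tau(r)+d\sigma_2(r\eitheta)$, where
\begin{enumerate}
\item\label{hcond} $h$ is continuous and non-negative on $\bard$, and positive on $\partial\bbD$,
\item $\nu$ is a measure on $\partial\bbD$,
\item $\tau$ is a measure on $[\rho,1]$ whose support contains $1$,
\item $\sigma_2$ is a measure on $A_{\rho}$ with $c_t(\sigma_2)=o(c_t(\tau))$ as $t\rightarrow\infty$.
\end{enumerate}
Let $\sigma_1$ be a measure with compact support in $G$, let $z_1,\ldots,z_m\in\bbC\setminus\barg$ and $\zeta_1,\ldots,\zeta_\ell\in\partial G$ be distinct points, let $\alpha_j,\beta_j>0$, and put
\[
\mu=\psi_*\mutil+\sigma_1+\sum_{j=1}^m\alpha_j\delta_{z_j}+\sum_{j=1}^{\ell}\beta_j\delta_{\zeta_j}.
\]
Then, with $h\nu$ denoting the measure $h(\eitheta)\,d\nu(\theta)$,
\begin{align}\label{conclusion}
\lim_{\nri}\frac{\|P_n(z;\mu,q)\|^q_{\mu}}{c_{qn}(\tau)}=M(h\nu)\prod_{j=1}^m|\phi(z_j)|^q.
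\end{align}
\end{theorem}

\noindent\textit{Remark.}  In \cite{Simanek} it is also assumed that $\nu'>0$ almost everywhere, which we will not need.  A remark there extends the theorem to certain discontinuous $h$.  We recover that extension in Corollary \ref{rough}.

\vspace{2mm}

\noindent\textbf{Example.}  Area measure on $G$ corresponds to $h=|\psi'|^2$ on $A_\rho$, $d\nu=d\theta$, and $d\tau=r\,dr$, with $\sigma_1$ accounting for the rest of $G$.  Here $M(h\nu)=2\pi$ and $c_{qn}(\tau)\sim(qn)^{-1}$.  If we add masses at $z_1,\ldots,z_m$, then $n\|P_n\|_\mu^q\rightarrow 2\pi q^{-1}\prod_j|\phi(z_j)|^q$.

\vspace{2mm}

Our purpose is to give a simpler proof of Theorem \ref{main}.  In \cite{Simanek}, the upper bound is deduced from Geronimus' theorem.  The lower bound starts from a theorem of Saff and Totik \cite{What}, adapted from $q=2$ to general $q$, which places a zero of $P_n$ near each $z_j$.  Those zeros are absorbed into a family of Szeg\H{o} functions depending on $r$ and $n$, and the bound then comes from $H^q$ theory and a computation with Green functions.

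More recently, Buchecker, Eichinger, and Zinchenko \cite{BEZ} gave a short proof of Szeg\H{o}'s Theorem for measures on a closed $C^{1+}$ Jordan region, using Jensen's inequality, Faber polynomials, and Szeg\H{o}'s Theorem on the circle.  Their theorem does not include exterior masses, and it gives no rate when the norms tend to zero.  Alpan and Zinchenko \cite{AZ26} treat isolated masses for general compact subsets of the real line.  Their lower bound again begins by finding zeros near the masses, this time through regularity of the measure and a theorem on the distribution of zeros.

\subsection{Tools and Methods}\label{tools}

To a monic polynomial $Q$ of degree $n$ we attach the function
\[
\widehat{Q}(w)=w^{-n}Q(\psi(w)),\qquad |w|>\rhotil,
\]
which is holomorphic and equals $1$ at infinity.  We compare these functions with the holomorphic functions that equal $1$ at infinity and vanish at the points $\phi(z_j)$.  For the upper bound, we take one such function $f$ and find polynomials $Q_n$ with $\widehat{Q}_n\rightarrow f$.  For the lower bound, we note that $\widehat{P}_n$ nearly vanishes at each $\phi(z_j)$, and we make it vanish exactly by subtracting a small interpolating polynomial in $1/w$.  The corrected function no longer comes from a polynomial, but Jensen's inequality does not require it to.

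This correction replaces the analysis of zeros, and it is the one step for which we know no precedent in this problem.  The other ingredients are known.  The use of the measures $|w|^{qn}d\mutil/c_{qn}(\tau)$ is taken from \cite{Simanek}.  The $Q_n$ are generalized Faber polynomials, as in \cite{Koosis,Suetin}.  The Hardy space version of the extremal problem in Lemma \ref{circle}, and the observation that $\widehat{P}_n(\phi(z_j))\rightarrow0$, go back at least to \cite{Kalicurve}, where they are combined with a normal families argument.  Our proof of Lemma \ref{circle} is the classical variational argument (see \cite[Chapter 4]{Hoffman}, and \cite{AZ26} for a recent use), and Jensen's inequality is used for lower bounds in the same way in \cite{AZ20,BEZ}.

We prove all of these ingredients below.  Besides basic integration theory, we use only Cauchy's formula, the maximum principle, the mean value inequality for $\log|f|$, Jensen's inequality, and the approximation theorems of Lusin and Weierstrass.  Section \ref{proofs} contains three lemmas, the proof of Theorem \ref{main}, and the extension to discontinuous $h$.

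For $r>\rhotil$, we write $\Gamma_r$ for the positively oriented Jordan curve $\psi(\{|w|=r\})$, whose exterior is $\psi(\{|w|>r\})$.  We also write $h_r(\eitheta)=h(r\eitheta)$, so that $h\nu=h_1\nu$.

\section{Norm Asymptotics for Perturbed Product Measures}\label{proofs}

We begin by normalizing the measures.  Set
\[
d\tau_n(r)=\frac{r^{qn}\,d\tau(r)}{c_{qn}(\tau)},\qquad\qquad d\eta_n(w)=\frac{|w|^{qn}\,d\mutil(w)}{c_{qn}(\tau)}.
\]
Then $\tau_n$ is a probability measure, and every monic $Q$ of degree $n$ satisfies
\begin{align}\label{change}
\frac{1}{c_{qn}(\tau)}\int|Q|^q\,d(\psi_*\mutil)=\int|\widehat{Q}|^q\,d\eta_n.
\end{align}

\begin{lemma}\label{concentrate}
As $\nri$,
\begin{enumerate}
\item[(a)] $s^{qn}=o(c_{qn}(\tau))$ for every $s\in(0,1)$,
\item[(b)] $\int u\,d\tau_n\rightarrow u(1)$ for every bounded Borel function $u$ that is continuous at $1$,
\item[(c)] $\eta_n\rightarrow h\nu$ weakly on $A_\rho$.  In particular, the masses $\eta_n(A_\rho)$ are bounded.
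\end{enumerate}
\end{lemma}

\begin{proof}
If $s<t<1$, then $c_{qn}(\tau)\geq t^{qn}\tau([t,1])$ and $\tau([t,1])>0$, which gives (a).  Hence $\tau_n(\{r\leq s\})\rightarrow0$ for every $s<1$, which gives (b).  For $F\in C(A_\rho)$, apply (b) to $u(r)=\int F(r\eitheta)h_r\,d\nu$.  The contribution of $\sigma_2$ to $\int F\,d\eta_n$ is $O(c_{qn}(\sigma_2)/c_{qn}(\tau))=o(1)$, and (c) follows.
\end{proof}

The next lemma turns a holomorphic function into a sequence of trial polynomials.

\begin{lemma}\label{faber}
Let $f$ be holomorphic on $\barc\setminus\{0\}$ with $f(\infty)=1$, and let $t\in(\rhotil,\rho)$.  There are monic polynomials $Q_n$ of degree $n$ and a constant $C$ such that
\begin{align}\label{faberbound}
|Q_n(\psi(w))-w^nf(w)|\leq Ct^n\qquad\mbox{for all $n$ and all $|w|\geq\rho$}.
\end{align}
\end{lemma}

\begin{proof}
Let $Q_n$ be the polynomial part at infinity of $F_n(z)=\phi(z)^nf(\phi(z))=z^n+O(z^{n-1})$.  Then $Q_n-F_n$ is holomorphic on and outside $\Gamma_t$ and vanishes at infinity.  For $z$ outside $\Gamma_t$, Cauchy's formula gives
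\[
Q_n(z)-F_n(z)=\frac{1}{2\pi i}\oint_{\Gamma_t}\frac{F_n(\xi)-Q_n(\xi)}{\xi-z}\,d\xi=\frac{1}{2\pi i}\oint_{\Gamma_t}\frac{F_n(\xi)}{\xi-z}\,d\xi.
\]
On $\Gamma_t$ we have $F_n=O(t^n)$, and the set $\psi(\{|w|\geq\rho\})$ is at positive distance from $\Gamma_t$.
\end{proof}

The last lemma identifies the constant in (\ref{conclusion}).  Let $\mch$ be the set of functions that are holomorphic in a neighborhood of $\barc\setminus\bbD$ and equal $1$ at infinity.

\begin{lemma}\label{circle}
Let $\gamma$ be a measure on $\partial\bbD$, and let $a_1,\ldots,a_k$ $(k\geq0)$ be distinct points of $\bbC\setminus\bbD$.  Then
\[
\inf\left\{\int|f|^q\,d\gamma:f\in\mch,\ f(a_1)=\cdots=f(a_k)=0\right\}=M(\gamma)\prod_{j=1}^k|a_j|^q,
\]
and the infimum is the same if we use only functions holomorphic on $\barc\setminus\{0\}$.
\end{lemma}

\begin{proof}
The competing functions are the products $Yg$ with $g\in\mch$ and $Y(w)=\prod_j(1-a_j/w)$.  Since $\int\log|\eitheta-a|\dtpi=\log|a|$ for $|a|\geq1$, we have $M(|Y|^q\gamma)=M(\gamma)\prod_j|a_j|^q$.  Replacing $\gamma$ by $|Y|^q\gamma$, we may therefore assume that $k=0$.

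If $f\in\mch$, then $\int\log|f(\eitheta)|\dtpi\geq\log|f(\infty)|=0$.  By Jensen's inequality,
\[
\int|f|^q\,d\gamma\geq\exp\left(\int\log(|f|^q\gamma')\,\dtpi\right)\geq M(\gamma).
\]

For the reverse inequality, define $J(v)=\exp\left(-\int v\,\dtpi\right)\int e^v\,d\gamma$ for bounded real Borel functions $v$ on the circle.  If $v=\sum_{|j|\leq N}b_je^{ij\theta}$ is a real trigonometric polynomial, then
\[
f(w)=\exp\bigg(\frac{2}{q}\sum_{j=1}^Nb_{-j}w^{-j}\bigg)
\]
is holomorphic on $\barc\setminus\{0\}$, equals $1$ at infinity, and has $|f|^q=e^{v-b_0}$ on the circle.  Thus $\int|f|^q\,d\gamma=J(v)$.  By the theorems of Lusin and Weierstrass, every bounded real Borel $v$ is the limit, $(d\theta+d\gamma)$-almost everywhere, of a uniformly bounded sequence of real trigonometric polynomials.  By dominated convergence, the infimum is at most $J(v)$ for every such $v$.

Now let $E$ be a Borel set of Lebesgue measure zero that carries $\gamma_s$.  Given $\epsilon>0$, define $v$ by $e^v=\epsilon$ on $E$ and $e^v=\epsilon+(\gamma'+\epsilon)^{-1}$ off $E$.  Then $v$ is bounded, $\int e^v\,d\gamma\leq1+\epsilon\gamma(\partial\bbD)$, and $-v\leq\log(\gamma'+\epsilon)$ off $E$.  Hence
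\[
J(v)\leq\big(1+\epsilon\gamma(\partial\bbD)\big)\exp\left(\int\log(\gamma'+\epsilon)\,\dtpi\right).
\]
By monotone convergence, the right side tends to $M(\gamma)$ as $\epsilon\downarrow0$, also when $M(\gamma)=0$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Put $a_j=\phi(z_j)$, so that $|a_j|>1$, and let $B$ denote the right side of (\ref{conclusion}).

We start with the upper bound.  Let $f$ be holomorphic on $\barc\setminus\{0\}$, equal to $1$ at infinity, and zero at every $a_j$ and every $\phi(\zeta_j)$.  Take $t$ and $Q_n$ as in Lemma \ref{faber}.  Since $t<\rho$, (\ref{faberbound}) shows that $\widehat{Q}_n\rightarrow f$ uniformly on $A_\rho$.

Choose $s\in(\rho,1)$ so that $\supp(\sigma_1)$ lies inside $\Gamma_s$.  By (\ref{faberbound}), $Q_n=O(s^n)$ at the points $z_j$ and $\zeta_j$ and on $\Gamma_s$.  By the maximum principle, the same bound holds on $\supp(\sigma_1)$.  So (\ref{change}) and parts (a) and (c) of Lemma \ref{concentrate} give
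\[
\frac{\|P_n\|^q_\mu}{c_{qn}(\tau)}\leq\frac{\|Q_n\|^q_\mu}{c_{qn}(\tau)}=\int|\widehat{Q}_n|^q\,d\eta_n+\frac{O(s^{qn})}{c_{qn}(\tau)}\longrightarrow\int_{\partial\bbD}|f|^qh\,d\nu.
\]
Since $|\phi(\zeta_j)|=1$, the infimum of the last integral over $f$ is $B$, by Lemma \ref{circle}.  Thus $\limsup_n\|P_n\|^q_\mu/c_{qn}(\tau)\leq B$.

We turn to the lower bound.  By what we just proved, $\|P_n\|_\mu$ is bounded.  Since $\alpha_j|P_n(z_j)|^q\leq\|P_n\|^q_\mu$, it follows that $\widehat{P}_n(a_j)=a_j^{-n}P_n(z_j)\rightarrow0$.  By Lagrange interpolation at the nodes $0,1/a_1,\ldots,1/a_m$, there are polynomials $L_1,\ldots,L_m$ in the variable $1/w$ with $L_j(\infty)=0$ and $L_j(a_i)=\delta_{ij}$.  Define
\[
g_n=\widehat{P}_n-\sum_{j=1}^m\widehat{P}_n(a_j)L_j.
\]
Then $g_n$ is holomorphic for $|w|>\rhotil$, equals $1$ at infinity, and vanishes at every $a_j$.  Moreover, $g_n-\widehat{P}_n\rightarrow0$ uniformly on $A_\rho$.

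For each $r\in[\rho,1]$, the function $w\mapsto g_n(rw)$ belongs to $\mch$ and vanishes at the points $a_j/r$.  Since $|a_j/r|\geq|a_j|$, Lemma \ref{circle} gives
\[
\int|g_n(r\eitheta)|^qh_r\,d\nu\geq M(h_r\nu)\prod_{j=1}^m|a_j|^q.
\]
The Borel function $r\mapsto M(h_r\nu)=M(\nu)\exp\left(\int\log h_r\,\dtpi\right)$ is bounded and is continuous at $r=1$.  Integrating against $\tau_n$, discarding $\sigma_2$, and applying Lemma \ref{concentrate}(b), we obtain
\begin{align}\label{lower}
\liminf_{\nri}\int|g_n|^q\,d\eta_n\geq B.
\end{align}

It remains to undo the correction.  For $\delta>0$ and $x,y\in\bbC$, we have
\[
|x+y|^q\leq(1+\delta)^q|x|^q+(1+\delta^{-1})^q|y|^q,
\]
as one sees by separating the cases $|y|\leq\delta|x|$ and $|y|>\delta|x|$.  Take $x=\widehat{P}_n$ and $y=g_n-\widehat{P}_n$.  The masses of the $\eta_n$ are bounded, so (\ref{change}) yields
\[
\int|g_n|^q\,d\eta_n\leq(1+\delta)^q\int|\widehat{P}_n|^q\,d\eta_n+o(1)\leq(1+\delta)^q\frac{\|P_n\|^q_\mu}{c_{qn}(\tau)}+o(1).
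\]
Combining this with (\ref{lower}) and letting $\delta\downarrow0$ gives $\liminf_n\|P_n\|^q_\mu/c_{qn}(\tau)\geq B$.
\end{proof}

The same proof applies to some discontinuous weights.

\begin{corollary}\label{rough}
Theorem \ref{main} remains true if condition {\rm(\ref{hcond})} is replaced by the following: $h$ is a Borel function on $A_\rho$ lying between two positive constants, and as $r\rightarrow1^-$ we have $\int\log h_r\,d\theta\rightarrow\int\log h_1\,d\theta$ and $h_r\rightarrow h_1$ weak-$*$ in $L^{\infty}(d\theta)$.
\end{corollary}

\begin{proof}
Let $E$ be a Borel set of Lebesgue measure zero that carries $\nu_s$.  If we redefine $h$ on $\{r\eitheta\in A_\rho:\eitheta\in E\}$ to be $\inf h$ or $\sup h$, we get measures below and above $\mu$ without changing the hypotheses or the right side of (\ref{conclusion}).  So we may assume that $h$ is constant on this set.  Then $h_r\nu\rightarrow h_1\nu$ weakly, because $\nu'\in L^1$, and $M(h_r\nu)\rightarrow M(h_1\nu)$.  These two facts and the boundedness of $h$ are all that was used about $h$ above.
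\end{proof}

\noindent\textit{Remark.}  The conditions in the remark following \cite[Theorem 1.2]{Simanek} imply those of Corollary \ref{rough}.  They include the bounds on $h$ and the convergence of $\int\log h_r\,d\theta$.  In place of weak-$*$ convergence, they ask that $\int e^{ik\theta}|\Phi(\psi(r\eitheta))|^qh_r\,d\theta$ be continuous at $r=1$ for all $k\geq1$ and all polynomials $\Phi$.  If $h_*$ is a weak-$*$ limit point of $h_r$ as $r\rightarrow1^-$, this forces the real function $(h_*-h_1)|\Phi\circ\psi|^q$ to be constant almost everywhere on the circle.  Taking $\Phi=1$ and then $\Phi(z)=z-\psi(1)$ shows that $h_*=h_1$.

\end{document}
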